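\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\pp}{\mathbb P_p}
\newcommand{\C}{\mathscr C}
\newcommand{\orig}{\mathbf 0}
\newcommand{\thick}[1]{\langle #1\rangle}
\newcommand{\hD}{\widehat D}
\newcommand{\hG}{\widehat G}
\newcommand{\hK}{\widehat K}
\newcommand{\dk}{\,\frac{\mathrm dk}{(2\pi)^d}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the infra-red bound for site percolation\\ in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the infra-red bound and the triangle condition for nearest-neighbor site percolation in high dimension, a theorem of Heydenreich and Matzke. The lace expansion is replaced by the iteration of one exploration identity. Each resulting coefficient is bounded by a single ladder diagram, and one weighted triangle controls the whole argument.
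\end{abstract}

\section{Introduction}

\subsection{Site percolation on the hypercubic lattice}
Let $p\in[0,1]$. Under $\pp$, each site of $\Zd$ is \emph{occupied} with probability $p$, independently of all others. We write $|\cdot|$ for the Euclidean norm, and a \emph{path} is a finite sequence of distinct sites in which consecutive sites are at distance $1$.

Our conventions are those of \cite{HM}. For $x\neq y$, the event $\{x\longleftrightarrow y\}$ occurs if some path from $x$ to $y$ has all its inner sites occupied, and $\{x\longleftrightarrow x\}=\varnothing$. The \emph{cluster} $\C(x)$ consists of $x$ and the occupied sites $y$ with $x\longleftrightarrow y$. The \emph{two-point function}, the \emph{susceptibility} and the \emph{critical point} are
\[ \tau_p(x)=\pp(\orig\longleftrightarrow x),\qquad \chi(p)=\mathbb E_p|\C(\orig)|,\qquad p_c=\inf\{p:\pp(|\C(\orig)|=\infty)>0\}. \]
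In particular, $\tau_p(\orig)=0$, and $\tau_p(x)=1$ when $|x|=1$.

\subsection{Main result}
Put $J(x)=\mathbf 1_{\{|x|=1\}}$ and $D=J/(2d)$. We write $f*g$ for convolution on $\Zd$ and $f^{*n}$ for convolution powers. The Fourier transform of a summable function is $\widehat f(k)=\sum_x e^{\mathrm ik\cdot x}f(x)$ for $k\in(-\pi,\pi]^d$, so that $\hD(k)=\frac1d\sum_j\cos k_j$. The \emph{triangle diagram} is
\[ \triangle_p=\sup_{x\in\Zd}\,p^2\,\tau_p^{*3}(x), \]
and the \emph{triangle condition} says that $\triangle_{p_c}<\infty$. We prove the following result, which is \cite[Theorem 1.1]{HM}.

\begin{theorem}[Infra-red bound and triangle condition]\label{thm:main}
There are constants $d_0\ge6$ and $C<\infty$ with the following property. If $d>d_0$, $p\in[0,p_c]$ and $k\in(-\pi,\pi]^d$, then
\begin{equation}\label{eq:main}
 p\,|\widehat\tau_p(k)|\le\frac{|\hD(k)|+C/d}{1-\hD(k)}\qquad\text{and}\qquad \triangle_p\le \frac Cd ,
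\end{equation}
where the first bound is read as $\infty$ at $k=0$. In particular, the triangle condition holds.
\end{theorem}

The function $\tau_{p_c}$ is not summable, so $\widehat\tau_{p_c}$ needs an interpretation. We show that $\tau_{p_c}$ is square-summable and that its Fourier transform has a version that is continuous away from $k=0$. This version equals $\lim_{p\nearrow p_c}\widehat\tau_p(k)$ at every $k\ne0$, and \eqref{eq:main} refers to it.

\subsection{Consequences of the infra-red bound}
The triangle condition excludes an infinite cluster at $p_c$. It also gives several critical exponents their mean-field values: $\gamma=1$ by Aizenman and Newman \cite{AN}, $\beta=1$ and $\delta=2$ by Barsky and Aizenman \cite{BA}, and $\Delta=2$ by Nguyen \cite{Ng}. See \cite[Section 1.3]{HM} for the definitions and for comments on the site model.

\subsection{Discussion of literature and results}
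Hara and Slade \cite{HS} proved the triangle condition for bond percolation in high dimension by means of the lace expansion. Their method is the subject of the book \cite{HH}, and Fitzner and van der Hofstad \cite{FH} extended the result to all $d\ge11$. Heydenreich and Matzke \cite{HM} adapted the method to site percolation and obtained Theorem~\ref{thm:main}.

Later work has made parts of this theory simpler. For weakly self-avoiding walk, Bolthausen, van der Hofstad and Kozma \cite{BHK} and Slade \cite{Sl22} shortened the convergence analysis, leaving the expansion itself unchanged. For spread-out bond percolation, Duminil-Copin and Panis \cite{DP} proved mean-field bounds without an expansion. The black-box argument of Duminil-Copin, Markar, Panis and Slade \cite{DMPS} also covers that model, with an arbitrarily small loss in the decay exponent. Blanc-Renaudie \cite{BR26} approximates long connections by Markov chains of clusters, and derives sharp asymptotics from a bound at one suitable subcritical parameter. None of these papers states \eqref{eq:main}, which requires the exact exponent and the leading constant up to an error $O(1/d)$.

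Here we simplify the expansion itself. Both the lace expansion and our argument must express the probability that $u$ is connected to $x$ only through a given set $A$. The lace expansion cuts such a connection at a pivotal point \emph{after} it has met $A$. The double connections between pivotal points then produce several families of diagrams, and for site percolation these split further according to which points coincide. We cut the connection \emph{where it enters} $A$. There may be many entry points, so we explore their clusters one after the other, and every site is assigned to exactly one of them. This gives an exact identity (Lemma~\ref{lem:explore}) that can be iterated. The proof becomes shorter in three ways.
\begin{itemize}
\item There are no pivotal points or double connections. One step of the iteration involves only two connections from a common site. The tree-graph bound controls these, so each order has a single diagram, a ladder.
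\item No separate displacement bounds are needed. We place the submultiplicative weight $(1+|x|)^2$ on the ladder, and estimate the mass and the second moment of a coefficient together.
\item The bootstrap uses one function, a weighted triangle, in place of three.
\end{itemize}
The price is that our Fourier integrals converge only in dimensions well above $6$. This does not affect Theorem~\ref{thm:main}, in which $d_0$ is unspecified, but we make no attempt to obtain a small $d_0$.

Several ingredients are borrowed. Decomposing a cluster where it leaves a set goes back to Hammersley \cite{Ha}, and it underlies the Simon--Lieb inequality for percolation. The closest relatives of Lemma~\ref{lem:explore} that we know are the two reversed forms of that inequality in \cite[Section 2]{DP} and in Panis and Schapira \cite[Theorem 1.2]{PS}. The first has an additive error term. The second is a lower bound in which, as in our identity, the second connection avoids a random cluster. Repeated inclusion--exclusion for restricted two-point functions is the mechanism of \cite{HS}, the tree-graph bound is from \cite{AN}, and the bootstrap principle is from \cite{Sl87}. Convolution algebras and derivatives of Fourier transforms are used in the same spirit in \cite{BHK} and \cite{Sl22}, respectively. From \cite{HM} we take the modified two-point functions \eqref{eq:modified} and the device of extracting steps with \eqref{eq:firststep}, but we use none of its results. What we believe to be new is the exact identity and the expansion obtained from it.

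\subsection{Outline of the paper}
Section~\ref{sec:expansion} proves the exploration identity and iterates it. Section~\ref{sec:diagrams} bounds the coefficients by powers of a weighted triangle $T_p$. Section~\ref{sec:bootstrap} shows that $T_p\le1/144$ implies both \eqref{eq:main} and $T_p\le C/d$, and concludes by continuity in $p$.

Throughout, $C$ denotes a finite absolute constant that may change from line to line. In particular, it does not depend on $d$ or $p$. Until the last proof we assume $p<p_c$, and we mostly omit the subscript $p$.

\section{The expansion}\label{sec:expansion}

\subsection{The standard tools}
We quote two classical theorems, both valid in every dimension.

The first is the \emph{BK inequality} \cite{BK}. Let $E_1,\dots,E_n$ be increasing events, each of which is witnessed by a finite set of occupied sites whenever it occurs. Then the probability that they occur with pairwise disjoint witnesses is at most $\prod_i\pp(E_i)$. (This follows from the usual finite-volume statement by exhausting $\Zd$ with boxes.)

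The second is \emph{sharpness of the phase transition} \cite{Me,AB}; see \cite[Chapter 4]{BoRi} for site percolation. For $p<p_c$ there is $c=c(p,d)>0$ such that
\begin{equation}\label{eq:sharp}
 \pp\big(\C(\orig)\not\subseteq[-n,n]^d\big)\le c^{-1}e^{-cn}\qquad(n\ge1).
\end{equation}
Hence, for $p<p_c$, all clusters are almost surely finite and $\tau_p$ decays exponentially.

We also need a standard random walk estimate (compare \cite[Proposition 5.5]{HH}). Integrals in $k$ are always over $(-\pi,\pi]^d$.

\begin{lemma}[Random walk integrals]\label{lem:rw}
For $d\ge54$,
\[ \int\frac{1}{[1-\hD(k)]^{18}}\dk\le C\qquad\text{and}\qquad \int\frac{\hD(k)^4}{[1-\hD(k)]^{9}}\dk\le \frac C{d^2}. \]
\end{lemma}
\begin{proof}
The inequality of arithmetic and geometric means gives $1-\hD(k)\ge\prod_j(1-\cos k_j)^{1/d}$. Together with Jensen's inequality, this bounds the first integral by
\[ \Big(\int_{-\pi}^{\pi}(1-\cos t)^{-18/d}\,\frac{\mathrm dt}{2\pi}\Big)^{d}\le\Big(\int_{-\pi}^{\pi}(1-\cos t)^{-1/3}\,\frac{\mathrm dt}{2\pi}\Big)^{54}<\infty. \]
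The steps of a closed walk of length $8$ can be matched into four pairs of opposite steps, and there are $105$ matchings of eight objects. Therefore $\int\hD(k)^8\dk=D^{*8}(\orig)\le105\,(2d)^{-4}$. The second bound now follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Definitions and the exploration identity}
From now on, $\delta$ is the indicator function of the origin. Set
\begin{equation}\label{eq:modified}
 G=\delta+p\tau,\qquad \tau^\circ=\delta+\tau .
\end{equation}
Then $G(x-u)=\pp(x\in\C(u))$ and $\sum_xG(x)=\chi(p)$. For $V\subseteq\Zd$, let $\thick V$ consist of the sites of $V$ and their neighbors.

\begin{definition}[Restricted clusters]
A \emph{state} is a pair $(u,A)$ with $A\subset\Zd$ finite and $u\in\Zd\setminus A$. For a state $(u,A)$, let $\C^A(u)$ consist of $u$ and the endpoints of all paths from $u$ whose sites, other than $u$, are occupied and outside $A$. Put
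\[ G^A(u,x)=\pp\big(x\in\C^A(u)\big)\le G(x-u). \]
\end{definition}

The set $\C^A(u)$ is disjoint from $A$, and it does not depend on which sites of $A\cup\{u\}$ are occupied. For a fixed set $V$, the event $\{\C^A(u)=V\}$ is determined by the sites of $\thick V$.

\begin{definition}[The exploration]\label{def:explore}
Fix a state $(u,A)$ and let $\C_0=\C^A(u)$. List the sites of $A\cap\thick{\C_0}$ in lexicographic order as $a_1,\dots,a_m$, and call them the \emph{entry points}. For $i=1,\dots,m$ in turn, define
\[ B_i=\thick{\C_0\cup\dots\cup\C_{i-1}}\setminus\{a_i\},\qquad
 \C_i=\begin{cases}\C^{B_i}(a_i)&\text{if $a_i$ is occupied,}\\ \varnothing&\text{otherwise.}\end{cases} \]
For a second state $(a,B)$, put
\[ Q(u,A;a,B)=\pp\big(a\text{ is occupied, and }(a_i,B_i)=(a,B)\text{ for some }i\le m\big). \]
\end{definition}

Note that $Q(u,A;a,B)=0$ unless $a\in A$. Note also that $B_i$ contains every entry point other than $a_i$.

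\begin{lemma}[Exploration identity]\label{lem:explore}
For every state $(u,A)$ and every $x\in\Zd$,
\begin{equation}\label{eq:explore}
 G(x-u)=G^A(u,x)+\sum_{(a,B)}Q(u,A;a,B)\,G^B(a,x).
\end{equation}
\end{lemma}
\begin{proof}
We first show that $\C(u)$ is the disjoint union of $\C_0,\dots,\C_m$.

Let $j<i$. The site $a_i$ is not in $\C_j$, because $a_i\in A$ (if $j=0$) or $a_i\in B_j$ (if $j\ge1$). Hence $\C_j\subseteq B_i$, while $\C_i$ avoids $B_i$. So the sets are disjoint.

Their union $U$ is contained in $\C(u)$, since every occupied entry point is a neighbor of $\C_0$. For the reverse inclusion it suffices to show that every occupied $y\in\thick U$ lies in $U$. Take the least $i$ with $y\in\thick{\C_i}$. If $i\ge1$, then $y\notin B_i$, and so $y\in\C_i$. If $i=0$ and $y\notin A$, then $y\in\C_0$. If $i=0$ and $y\in A$, then $y$ is an occupied entry point $a_j$, and so $y\in\C_j$.

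Let $E_i(a,B)$ be the event that $i\le m$, that $(a_i,B_i)=(a,B)$, and that $a$ is occupied. The partition gives
\[ G(x-u)=G^A(u,x)+\sum_{i\ge1}\sum_{(a,B)}\pp\big(E_i(a,B)\cap\{x\in\C^B(a)\}\big). \]
The sets $\C_0,\dots,\C_{i-1}$ determine $m$, $a_i$ and $B_i$. The event that they take prescribed values $V_0,\dots,V_{i-1}$ depends only on the sites of $\thick{V_0\cup\dots\cup V_{i-1}}$. Consequently, $E_i(a,B)$ depends only on the sites of $B\cup\{a\}$. The event $\{x\in\C^B(a)\}$ depends only on the remaining sites, so the two events are independent. Finally, $\sum_i\pp(E_i(a,B))=Q(u,A;a,B)$, because the entry points are distinct.
\end{proof}

\subsection{Derivation of the expansion}
We iterate \eqref{eq:explore}, starting from the state $(\orig,N)$, where $N$ is the set of neighbors of the origin.

\begin{definition}[Expansion coefficients]
Let $q_0$ be the indicator function of the state $(\orig,N)$. For $n\ge0$, set
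\begin{gather*}
 q_{n+1}(a,B)=\sum_{(u,A)}q_n(u,A)\,Q(u,A;a,B),\\
 \kappa_n(a)=\sum_Bq_n(a,B),\qquad R_n(x)=\sum_{(a,B)}q_n(a,B)\,G^B(a,x).
\end{gather*}
\end{definition}

Summing \eqref{eq:explore} over $x$ shows that $\sum_{(a,B)}Q(u,A;a,B)\le\chi(p)$, so all these sums are finite. For the state $(\orig,N)$ we have $\C_0=\{\orig\}$, and the entry points are exactly the sites of $N$. Therefore
\begin{equation}\label{eq:start}
 G^N(\orig,\cdot)=\delta,\qquad \kappa_0=R_0=\delta,\qquad \kappa_1=pJ.
\end{equation}

\begin{prop}[The expansion]\label{prop:expansion}
For $n\ge1$,
\[ G=\delta+\sum_{j=1}^n(-1)^{j-1}\kappa_j*G+(-1)^nR_{n+1},\qquad\text{where}\quad 0\le R_{n+1}\le\sum_y\kappa_{n+1}(y). \]
\end{prop}
\begin{proof}
Multiplying \eqref{eq:explore} by $q_j(u,A)$ and summing over states gives $\kappa_j*G=R_j+R_{j+1}$. The alternating sum of these identities over $j=0,\dots,n$ telescopes, and \eqref{eq:start} turns it into the claimed identity. The bound on the remainder holds because $G^B(a,x)\le1$.
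\end{proof}

\section{Diagrammatic bounds}\label{sec:diagrams}

\subsection{Setup}
Let $\rho(x)=(1+|x|)^2$. For a function $f$ on $\Zd$, write
\[ \widetilde f=\rho f,\qquad \|f\|=\sum_x\rho(x)|f(x)|. \]
Since $\rho(x+y)\le\rho(x)\rho(y)$, we have $\widetilde{f*g}\le\widetilde f*\widetilde g$ for $f,g\ge0$. Also $\widetilde\delta=\delta$ and $\widetilde J=4J$.

\begin{definition}[The weighted triangle]
We set
\[ T_p=\sup_{x\ne\orig}\,p\,\big(\widetilde G*\widetilde\tau*\tau^\circ\big)(x). \]
\end{definition}

The next proposition is the only estimate on the coefficients that we need.

\begin{prop}[Triangle bound on the coefficients]\label{prop:ladder}
For $n\ge1$, we have $\|\kappa_n\|\le8dp\,T_p^{\,n-1}$.
\end{prop}

\subsection{Bounds in terms of ladders}
We begin with one step of the expansion. The second bound below is a form of the tree-graph inequality of \cite{AN}.

\begin{lemma}[Tree-graph bound]\label{lem:tree}
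For every state $(u,A)$ and all $a,b\in\Zd$,
\begin{align}
 \sum_BQ(u,A;a,B)&\le p\tau(a-u),\label{eq:two}\\
 \sum_{B\ni b}Q(u,A;a,B)&\le\sum_wG^A(u,w)\;p\tau(a-w)\;\tau^\circ(b-w).\label{eq:three}
\end{align}
\end{lemma}
\begin{proof}
Suppose that $a=a_i$ is an occupied entry point. Then there is a path $\gamma$ from $u$ to $a$ all of whose sites before $a$ lie in $\C_0$. This proves \eqref{eq:two}.

Suppose in addition that $b\in B_i$. The set $V=\C_0\cup\dots\cup\C_{i-1}$ is connected, contains $u$ but not $a$, and is occupied except possibly at $u$. Since $b\in\thick V\setminus\{a\}$, there is a path $\gamma'$ from $u$ to $b$ that avoids $a$ and whose inner sites are occupied. (If $b=u$, it is the trivial path.) Let $w$ be the last site of $\gamma'$ that lies on $\gamma$. Then $w\ne a$, and the following three sets are disjoint and occupied.
\begin{itemize}
\item The sites of $\gamma$ after $u$, up to and including $w$. They witness $\{w\in\C^A(u)\}$.
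\item The sites of $\gamma$ after $w$, up to and including $a$. They witness $\{w\longleftrightarrow a,\ a\text{ occupied}\}$.
\item The sites of $\gamma'$ strictly between $w$ and $b$. They witness $\{w=b\}\cup\{w\longleftrightarrow b\}$.
\end{itemize}
These events have probabilities $G^A(u,w)$, $p\tau(a-w)$ and $\tau^\circ(b-w)$. A union bound over $w$ and the BK inequality give \eqref{eq:three}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=2.3cm,y=1.1cm]
 \foreach \i in {0,1,2,3}{\draw[very thick] (\i,0)--(\i,1);}
 \draw (0,1)--(1,1) (1,0)--(2,0) (2,1)--(3,1);
 \draw[dashed] (0,0)--(1,0) (1,1)--(2,1) (2,0)--(3,0);
 \foreach \i in {0,1,2,3}{\fill (\i,0) circle (2pt); \fill (\i,1) circle (2pt);}
 \node[below] at (0,0) {$w_1=\orig$}; \node[above] at (0,1) {$a_1$};
 \node[above] at (1,1) {$w_2$};       \node[below] at (1,0) {$a_2$};
 \node[below] at (2,0) {$w_3$};       \node[above] at (2,1) {$a_3$};
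 \node[above] at (3,1) {$w_4$};       \node[below] at (3,0) {$a_4$};
\end{tikzpicture}
\caption{The ladder $L_4(w_4,a_4)$. The first rung is $pJ$ and the other rungs are $p\tau$. Solid horizontal lines stand for $G$ and dashed lines for $\tau^\circ$. The two ends of a rung are always distinct.}
\label{fig:ladder}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{prop:ladder}]
Define the ladder diagrams of Figure~\ref{fig:ladder} by $L_1(w,a)=\delta(w)\,pJ(a)$ and
\begin{equation}\label{eq:ladder}
 L_{n+1}(w',b)=\sum_{w,a}L_n(w,a)\;\tau^\circ(b-w)\;G(w'-a)\;p\tau(b-w').
\end{equation}
We claim that, for $n\ge1$,
\begin{equation}\label{eq:induction}
 \kappa_n(a)\le\sum_wL_n(w,a)\qquad\text{and}\qquad\sum_{B\ni b}q_n(a,B)\le\sum_wL_n(w,a)\,\tau^\circ(b-w).
\end{equation}
For $n=1$ this follows from \eqref{eq:start} and \eqref{eq:three}, since $q_1(a,B)=Q(\orig,N;a,B)$ vanishes unless $a\in N$.

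Assume \eqref{eq:induction} for some $n$. Recall that $Q(a,A;b,B)=0$ unless $b\in A$. Using \eqref{eq:three} with $G^A(a,w')\le G(w'-a)$, and then the induction hypothesis, we get for every site $z$
\begin{align*}
 \sum_{B\ni z}q_{n+1}(b,B)&\le\sum_a\Big(\sum_{A\ni b}q_n(a,A)\Big)\sum_{w'}G(w'-a)\,p\tau(b-w')\,\tau^\circ(z-w')\\
 &\le\sum_{w'}L_{n+1}(w',b)\,\tau^\circ(z-w').
\end{align*}
In the same way, \eqref{eq:two} gives
\[ \kappa_{n+1}(b)\le\sum_{w,a}L_n(w,a)\,\tau^\circ(b-w)\,p\tau(b-a)\le\sum_{w'}L_{n+1}(w',b). \]
For the last step, keep only the terms with $a=w'$ in \eqref{eq:ladder} and use $G(\orig)=1$. This proves \eqref{eq:induction}.

It remains to bound $\ell_n=\sum_{w,a}\rho(a)L_n(w,a)$, which is at least $\|\kappa_n\|$. We have $\ell_1=8dp$. Inserting $\rho(b)\le\rho(a)\rho(w'-a)\rho(b-w')$ into \eqref{eq:ladder} and summing over $w'$ and $b$ yields
\[ \ell_{n+1}\le\sum_{w,a}\rho(a)L_n(w,a)\;p\,\big(\widetilde G*\widetilde\tau*\tau^\circ\big)(w-a). \]
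Since $J(\orig)=\tau(\orig)=0$, we have $L_n(w,a)=0$ for $w=a$. Hence $\ell_{n+1}\le T_p\,\ell_n$.
\end{proof}

\section{Bootstrap analysis}\label{sec:bootstrap}

\subsection{The bootstrap function}
Our bootstrap function is $T_p$ itself. We first check its continuity. In Section~\ref{sec:consequences} we then show that the assumption
\begin{equation}\label{eq:assumption}
 p<p_c,\qquad d\ge54,\qquad T_p\le\tfrac1{144}
\end{equation}
improves itself to $T_p\le C/d$.

\begin{lemma}[Continuity]\label{lem:continuity}
The function $p\mapsto T_p$ is finite and continuous on $[0,p_c)$, and $T_0=0$.
\end{lemma}
\begin{proof}
Fix $p'<p_c$. The probability that $\orig\longleftrightarrow x$ by a path inside $[-n,n]^d$ is a polynomial in $p$. By \eqref{eq:sharp} at $p'$ and monotonicity, it converges to $\tau_p(x)$ as $n\to\infty$, uniformly for $p\in[0,p']$. So $\tau_p(x)$ is continuous there. As $\tau_p\le\tau_{p'}$ and $\|\tau_{p'}\|<\infty$, dominated convergence shows that $\widetilde G$, $\widetilde\tau$ and $\tau^\circ$ depend continuously on $p\in[0,p']$ in $\ell^1(\Zd)$. Convolution is continuous on $\ell^1(\Zd)$, and the $\ell^1$ norm dominates the supremum norm. This gives finiteness and continuity, and $T_0=0$ holds by definition.
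\end{proof}

\subsection{Consequences of the diagrammatic bounds}\label{sec:consequences}

\begin{prop}[Convergence of the expansion]\label{prop:OZ}
Assume \eqref{eq:assumption}, and let $\Phi=\sum_{n\ge2}(-1)^{n-1}\kappa_n$. Then $p\le1/d$, $\|\Phi\|\le9T_p$, and
\begin{equation}\label{eq:OZ}
 G=\delta+K*G,\qquad\text{where }K=pJ+\Phi .
\end{equation}
The function $\Phi$ is invariant under permutations and sign changes of the coordinates.
\end{prop}
\begin{proof}
Proposition~\ref{prop:ladder} gives $\|\Phi\|\le8dp\,T_p/(1-T_p)\le9dp\,T_p$. It also shows that the remainder in Proposition~\ref{prop:expansion} tends to zero, which proves \eqref{eq:OZ}.

In Fourier space, \eqref{eq:OZ} reads $\hG\,(1-\hK)=1$. So $\hK=1-1/\hG$ has the symmetries of $\hG$, and therefore $K$ and $\Phi$ have the symmetries of $G$. At $k=0$ we find
\begin{equation}\label{eq:lambda}
 \lambda:=2dp+\widehat\Phi(0)=1-1/\chi(p)\in[0,1).
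\end{equation}
Thus $2dp\le1+9dp\,T_p\le1+dp$. This gives $dp\le1$, and hence $\|\Phi\|\le9T_p$.
\end{proof}

Equation \eqref{eq:OZ} is the Ornstein--Zernike equation of \cite{HM}. Since $G$ determines $K$, our function $\Phi$ coincides with $p\Pi_p$ in the notation of that paper, although the individual terms of the two series differ.

\begin{lemma}[Infra-red bounds]\label{lem:IR}
Assume \eqref{eq:assumption}. Then, for $k\ne0$,
\begin{equation}\label{eq:IR}
 p\,|\widehat\tau(k)|\le\frac{|\hD(k)|+CT_p}{1-\hD(k)}.
\end{equation}
Moreover, writing $\nabla^2$ for the Laplacian in $k$,
\begin{equation}\label{eq:derivatives}
 0<\hG\le\frac4{1-\hD},\qquad|\nabla\hG|\le\frac C{(1-\hD)^2},\qquad|\nabla^2\hG|\le\frac C{(1-\hD)^3}.
\end{equation}
\end{lemma}
\begin{proof}
Put $\eps=9T_p$, so that $\|\Phi\|\le\eps\le1/16$. The symmetry of $\Phi$ and the inequalities $2t^2/\pi^2\le1-\cos t$ (for $|t|\le\pi$) and $1-\cos t\le t^2/2$ (for all $t$) give
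\[ |\widehat\Phi(0)-\widehat\Phi(k)|\le\frac12\sum_x(k\cdot x)^2|\Phi(x)|=\frac{|k|^2}{2d}\sum_x|x|^2|\Phi(x)|\le\frac{\pi^2}4\,\eps\,[1-\hD(k)]. \]
With $\lambda$ from \eqref{eq:lambda}, we can therefore write $\hK=\lambda\hD+r$, where
\[ r=[\widehat\Phi-\widehat\Phi(0)]+\widehat\Phi(0)\,[1-\hD],\qquad|r|\le4\eps\,[1-\hD]\le8\eps . \]
Since $0\le\lambda<1$ and $|\hD|\le1$,
\begin{equation}\label{eq:elementary}
 1-\hD\le2(1-\lambda\hD)\qquad\text{and}\qquad\lambda(1-\hD)\le1-\lambda\hD .
\end{equation}
The first of these gives $1/\hG=1-\lambda\hD-r\ge(1-8\eps)(1-\lambda\hD)$, and then also the first bound in \eqref{eq:derivatives}. As $p\widehat\tau=\hG-1=\hK\hG$, both parts of \eqref{eq:elementary} together yield
\[ p\,|\widehat\tau|\le\frac{\lambda|\hD|+8\eps}{(1-8\eps)(1-\lambda\hD)}\le\frac{|\hD|+16\eps}{(1-8\eps)(1-\hD)}\le\frac{|\hD|+48\eps}{1-\hD}. \]
This is \eqref{eq:IR}.

Finally, $\|K\|\le8dp+\eps\le9$. So $\hK$ is twice continuously differentiable, with $|\nabla\hK|\le9$ and $|\nabla^2\hK|\le9$. Differentiating $\hG=1/(1-\hK)$ gives
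\[ \nabla\hG=\hG^2\,\nabla\hK,\qquad\nabla^2\hG=\hG^2\,\nabla^2\hK+2\hG^3\,|\nabla\hK|^2 . \]
Since $1-\hD\le2$, the other two bounds in \eqref{eq:derivatives} follow.
\end{proof}

\begin{lemma}[Bounds on the triangles]\label{lem:triangles}
There is an absolute constant $C_*$ such that \eqref{eq:assumption} implies $T_p\le C_*/d$ and $\triangle_p\le C_*/d$.
\end{lemma}
\begin{proof}
Set $S=\widetilde G^{*3}$ and $U_m=p^{m-1}J^{*m}*S$ for $m\ge1$. We bound $U_4$ in Fourier space, deduce bounds on $U_3$, $U_2$ and $U_1$, and compare the two triangles with these functions.

Let $F(x)=(1+|x|^2)G(x)$. Then $\widetilde G\le2F$, and \eqref{eq:derivatives} gives $|\widehat F|=|\hG-\nabla^2\hG|\le C(1-\hD)^{-3}$. By Fourier inversion, Lemma~\ref{lem:rw} and $p\le1/d$,
\begin{equation}\label{eq:U4}
 U_4(x)\le8p^3(2d)^4\int\hD(k)^4\,|\widehat F(k)|^3\dk\le\frac Cd\qquad(x\in\Zd).
\end{equation}

If $|x|>1$ and $\orig\longleftrightarrow x$, then some occupied neighbor $y$ of the origin satisfies $y\longleftrightarrow x$. The latter event does not depend on whether $y$ is occupied. A union bound gives $\tau\le J+pJ*\tau$, that is,
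\begin{equation}\label{eq:firststep}
 \tau\le J*G,\qquad\text{and hence}\qquad\widetilde\tau\le4J*\widetilde G .
\end{equation}
Because $\widetilde G\ge\delta$, the convolution powers of $\widetilde G$ are increasing. Therefore
\[ S-\delta=p\widetilde\tau*\big(\delta+\widetilde G+\widetilde G^{*2}\big)\le12p\,J*S,\qquad\text{and so}\qquad U_m\le p^{m-1}J^{*m}+12\,U_{m+1}. \]
Now $J^{*2}(\orig)=2d$ and $J^{*2}(x)\le2$ for $x\ne\orig$, which implies $J^{*3}\le6d$ everywhere. Starting from \eqref{eq:U4} and using $p\le1/d$, we obtain in turn
\[ \sup_xU_3(x)\le\frac Cd,\qquad\sup_{x\ne\orig}U_2(x)\le\frac Cd,\qquad\sup_{x\ne\orig}U_1(x)\le C . \]
By \eqref{eq:firststep} and $\tau\le\widetilde\tau$, we have the pointwise bounds
\[ p^2\tau^{*3}\le U_3,\qquad p\,\widetilde G*\widetilde\tau*\tau^\circ\le p\,\widetilde G*\widetilde\tau+p\,\widetilde G*\widetilde\tau*\widetilde\tau\le4p\,U_1+16\,U_2 . \]
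The lemma follows, again because $p\le1/d$.
\end{proof}

\subsection{Completing the bootstrap argument}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d>d_0:=\max\{54,144\,C_*\}$, so that $C_*/d<1/144$. By Lemma~\ref{lem:triangles}, the function $p\mapsto T_p$ takes no value in the interval $(C_*/d,1/144]$ on $[0,p_c)$. By Lemma~\ref{lem:continuity}, it is continuous and starts at $0$. Hence $T_p\le C_*/d$ for all $p<p_c$, and \eqref{eq:assumption} holds for all these $p$. Lemmas~\ref{lem:IR} and~\ref{lem:triangles} now give \eqref{eq:main} for $p<p_c$.

It remains to pass to $p_c$, which is positive by path counting. Restricting connections to boxes shows that $\tau_p(x)$ is a supremum of continuous nondecreasing functions of $p$. So $\tau_p\nearrow\tau_{p_c}$ pointwise as $p\nearrow p_c$, and monotone convergence gives $\triangle_{p_c}\le C_*/d$.

By \eqref{eq:derivatives} and Lemma~\ref{lem:rw}, the functions $\hG_p$ with $p<p_c$ are bounded in $L^2$. Parseval's identity and monotone convergence show that $G_{p_c}\in\ell^2(\Zd)$. By dominated convergence, $G_p\to G_{p_c}$ in $\ell^2(\Zd)$, and so $\hG_p\to\hG_{p_c}$ in $L^2$. Again by \eqref{eq:derivatives}, the functions $\hG_p$ are uniformly bounded and equicontinuous on every compact subset of the torus that avoids $k=0$. By the Arzel\`a--Ascoli theorem and uniqueness of the $L^2$ limit, they converge locally uniformly on $\{k\ne0\}$ to a continuous version of $\hG_{p_c}$. As $p\widehat\tau_p=\hG_p-1$, the first bound in \eqref{eq:main} holds at $p_c$ for every $k\ne0$.
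\end{proof}

\end{document}
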